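\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}

\begin{document}
\title[Singular loci of modular quotients]{Singular loci of modular quotients
by groups and group schemes generated by pseudoreflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G\subset GL(V)$ be a finite group generated by pseudoreflections over an
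algebraically closed field of characteristic $p>0$. By a recent theorem of
Y.~Chen, $V/G$ cannot have an isolated singularity. We prove that every
irreducible component of the singular locus is the image of the fixed space of
a $p$-subgroup, and we extend Chen's theorem to all finite group schemes
generated by pseudoreflections. The proof uses a modular form of Steinberg's
fixed point theorem. For $p$-groups we show that every component has dimension
at least $2$, which is optimal whenever $\dim V\geq4$. We also classify the
isolated quotient singularities of group schemes of height one. Some of them
are not linearly reductive quotient singularities.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $V$
is a vector space of dimension $n\geq1$ over $k$, and $S=k[V]$. Let $G$ be a
finite subgroup scheme of $GL(V)$, for instance a finite group. We write $G^0$
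for its identity component, $\Gamma=G(k)$ for its group of points, and $P$ for
a Sylow $p$-subgroup of $\Gamma$. Let $Z\subset V$ be the preimage of the
singular locus of $V/G=\spec S^G$. It is a closed cone, so $V/G$ has an
\emph{isolated singularity} exactly when $Z=\{0\}$.

A \emph{pseudoreflection} is an element $s\ne1$ of finite order that fixes a
hyperplane pointwise. It is a \emph{transvection} if it is unipotent. A finite
group of order prime to $p$ has a nonsingular quotient if and only if it is
generated by pseudoreflections. In the modular case this condition is
necessary, by a theorem of Serre \cite[Theorem~7.2.1]{Benson}, but it is not
sufficient. The Kemper--Malle conjecture says that the singularities which can
then appear are never isolated. G.~Kemper and G.~Malle \cite{KM} proved it for
irreducible groups. D.~Stepanov \cite{St} proved it for $n=3$, $p>2$, and showed
that it reduces the classification of isolated singularities $V/G$ to the
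Zassenhaus--Vincent--Wolf classification \cite{Wolf}. The case $n=3$, $p=2$ is
due to V.~Shchigolev and D.~Stepanov \cite{SS}, and the case $G\subset SL(V)$ to
A.~Braun \cite{Braun}. The full conjecture was proved by Y.~Chen, in the
following sharper form.

\begin{theorem}[\cite{Chen}, Theorem~1.1 and Corollary~2.1]\label{T:Chen}
Let $G$ be a finite group generated by pseudoreflections. If $V/G$ is singular,
then $V^P\subset Z$. In particular $Z\neq\{0\}$.
\end{theorem}

This theorem exhibits one subspace in $Z$ and does not describe the components
of $Z$. For a $p$-group it gives only the elementary inclusion $V^G\subset Z$.
It also requires $G$ to be reduced. We improve it in these three respects.

Following M.~Satriano \cite{Satriano}, we call a nontrivial subgroup scheme of
$G$ a \emph{pseudoreflection subgroup} if it acts trivially on a hyperplane.
We say that $G$ is \emph{generated by pseudoreflections} if no proper subgroup
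scheme contains all of them. Put
$$L=\{u\in V \mid f(x+tu)\in S^{G^0}\text{ for all }f\in S^{G^0},\ t\in k\}.$$
This is a $\Gamma$-invariant subspace of $V$, and $L=V$ when $G$ is a finite
group. Our main result is as follows.

\begin{theorem}\label{T:main}
Let $G\subset GL(V)$ be a finite subgroup scheme generated by
pseudoreflections. Then $L\neq0$, and
$$v+L^Q\subset Z$$
for every $v\in Z$ and every Sylow $p$-subgroup $Q$ of the stabilizer
$\Gamma_v$. Consequently:
\begin{enumerate}
\item every irreducible component of $Z$ has dimension at least
$\dim L^P\geq1$, so the Kemper--Malle conjecture holds for finite group schemes;
\item if $G$ is a finite group, then every irreducible component of $Z$ is the
fixed space $V^Q$ of a nontrivial $p$-subgroup $Q$ of $G$.
\end{enumerate}
\end{theorem}

The obstacle to using Theorem~\ref{T:Chen} away from the origin is that
$\Gamma_v$ need not be generated by pseudoreflections, in contrast with
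Steinberg's theorem in characteristic $0$ \cite{Steinberg}. We show that the
failure is always a $p$-group.

\begin{theorem}\label{T:Steinberg}
Let $\Gamma\subset GL(V)$ be a finite group generated by pseudoreflections, let
$v\in V$, and let $N$ be the subgroup generated by the pseudoreflections in
$\Gamma_v$. Then $\Gamma_v/N$ is a $p$-group.
\end{theorem}

For $p$-groups we determine the best lower bound for the dimension of a
component.

\begin{theorem}\label{T:pgroups}
Let $G\subset GL(V)$ be a finite $p$-group generated by transvections. Then
every irreducible component of $Z$ has dimension at least $2$. For every $p$ and
every $n\geq4$ there is such a group for which $Z$ has a component of dimension
exactly $2$.
\end{theorem}

Thus a $p$-group has a polynomial ring of invariants as soon as it is generated
by transvections and the pointwise stabilizer of every plane has one. For
$n\geq4$, Braun had obtained this conclusion with the first condition replaced
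by the assumption that $S^G$ is Cohen--Macaulay; see the introduction of
\cite{Braun}.

The classification of isolated singularities now extends to a large class of
group schemes. Consider the following condition, which holds when $G^0$ is
unipotent or is generated by pseudoreflections.
\begin{itemize}
\item[(U)] The quotient of $G^0$ by the smallest normal subgroup scheme
containing all pseudoreflection subgroups of $G^0$ is unipotent.
\end{itemize}

\begin{corollary}\label{C:isolated}
Suppose that $G$ satisfies {\rm(U)}, or more generally that $L\neq0$. If $V/G$
has an isolated singularity, then $V/G\simeq k^n/F$, where $F\subset GL_n(k)$ is
a finite group of order prime to $p$ acting freely outside the origin.
\end{corollary}

Because of $\mu_p$, some hypothesis is needed here. The natural statement for
arbitrary $G$ would be that an isolated singularity $V/G$ is always a
\emph{linearly reductive quotient singularity} in the sense of \cite{LMM}, that
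is, formally a quotient by a finite linearly reductive group scheme acting
freely outside the origin. This is false. For group schemes of height one,
i.e.\ those killed by Frobenius, we can list all the exceptions. Write
$S^p=k[x_1^p,\dots,x_n^p]$.

\begin{theorem}\label{T:height}
Let $G\subset GL(V)$ have height one, and suppose that $V/G$ has an isolated
singularity. Then one of the following holds:
\begin{enumerate}
\item $G\simeq\mu_p$ and $V^G=0$;
\item $n\geq3$ and $S^G=S^p[q]$, where $q$ is a quadratic form with
nondegenerate polar form. Then $V/G$ is isomorphic to the hypersurface
$w^p=q(X_1,\dots,X_n)$.
\end{enumerate}
Every $q$ as in {\rm(2)} occurs, and these hypersurfaces are not linearly
reductive quotient singularities.
\end{theorem}

Some questions remain open. Theorem~\ref{T:pgroups} shows that no lower bound
valid for every component can grow with $n$. We do not know whether the
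dimension of the whole of a nonempty $Z$ must grow with $n$ when $p$ is fixed,
nor whether components of dimension $1$ occur for fixed $p$ and arbitrarily
large $n$. We also do not classify isolated singularities $V/G$ for arbitrary
group schemes with $L=0$.

Section~\ref{S:prelim} contains a local criterion for smoothness and the proof
that $L\neq0$. Theorem~\ref{T:Steinberg} is proved in Section~\ref{S:stab},
Theorem~\ref{T:main} and Corollary~\ref{C:isolated} in Section~\ref{S:main}, and
Theorem~\ref{T:pgroups} in Section~\ref{S:pgroups}. Section~\ref{S:height}
treats group schemes of height one.

\section{Preliminaries}\label{S:prelim}

Since $k$ is perfect, $G=G^0\rtimes\Gamma$. The map $V\to V/G^0$ is finite and
purely inseparable, so the closed points of $V/G$ are the $\Gamma$-orbits in
$V$. We say that a quotient of $V$ is \emph{smooth at $v$} if it is smooth at the
image of $v$. We use the following standard facts.
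\begin{itemize}
\item[(a)] The map $V/G^0\Gamma_v\to V/G$ is \'etale at the image of $v$
\cite[Expos\'e~V, \S2]{SGA1}.
\item[(b)] If $V/G$ is smooth at $0$, then $S^G$ is a polynomial ring on
homogeneous generators; cf.\ \cite[Lemma~2.1]{St}.
\item[(c)] If $u\in L$ is fixed by a subgroup $\Gamma'\subset\Gamma$, then
translation by $u$ induces an automorphism of $V/G^0\Gamma'$. This is immediate
from the definition of $L$. For finite groups the device comes from
\cite{Kemper}; see also \cite[Lemma~2.4]{St}.
\end{itemize}

For a pseudoreflection $s\in\Gamma$, let $\ell_s$ be a linear form defining its
fixed hyperplane. The divided difference
$$\Delta_s=\ell_s^{-1}(s-1)$$
is an $S^\Gamma$-linear endomorphism of $S$ of degree $-1$ (cf.\
\cite{Demazure}). We write $\m_v\subset S$ for the ideal of a point $v$. Note
that $s\in\Gamma_v$ if and only if $\ell_s\in\m_v$.

The next lemma is a local version, for group schemes, of
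\cite[Theorem~1.2]{Chen}. The proof is Chen's, which in turn adapts an argument
of Serre. Related local results appear in \cite{Local}.

\begin{lemma}\label{L:relative}
Suppose that $\Gamma$ fixes $v$. Let $\Gamma'\subset\Gamma$ be a subgroup of
index prime to $p$, and assume that $\Gamma$ is generated by $\Gamma'$ together
with pseudoreflections. If $V/G^0\Gamma'$ is smooth at $v$, then so is $V/G$.
\end{lemma}
\begin{proof}
Put $R=S^G$, $R'=S^{G^0\Gamma'}$, $\m=\m_v\cap R$, and
$$M=\Tor_1^R(R/\m,S).$$
Every $R$-linear endomorphism of $S$ acts on $M$. Since $v$ is the only point
over $\m$, the $S$-module $M$ has finite length and is supported at $v$. The
local ring $R'_\m$ is regular, so $S_\m$ is free over it. Hence $M$ is generated
over $S$ by the image $M'$ of $\Tor_1^R(R/\m,R')$.

The group $\Gamma'$ fixes $M'$, so it acts trivially on $M/\m_vM$. So does each
pseudoreflection $s\in\Gamma$, because $s-1=\ell_s\Delta_s$. Thus $\Gamma$ acts
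trivially on $M/\m_vM$. The map $\sum_{\gamma\in\Gamma/\Gamma'}\gamma\colon
R'\to S$ factors through $R$, and $\Tor_1^R(R/\m,R)=0$. So for $m\in M'$ we have
$$0=\sum_{\gamma\in\Gamma/\Gamma'}\gamma m\equiv[\Gamma:\Gamma']\,m
\pmod{\m_vM}.$$
Therefore $M=\m_vM$, and $M=0$. It follows that $S_\m$ is free over $R_\m$, and
$R_\m$ is regular by flat descent.
\end{proof}

\begin{lemma}\label{L:generation}
If $G$ is generated by pseudoreflections, then so are $G^0$ and $\Gamma$.
\end{lemma}
\begin{proof}
Let $G_1$ and $W$ be the subgroups of $G^0$ and $\Gamma$ generated by their
pseudoreflection subgroups. The group $\Gamma$ normalizes $G_1$, so
$G_1\rtimes W$ is a subgroup scheme of $G$. It contains every pseudoreflection
subgroup $N=N^0\rtimes N(k)$ of $G$. Hence it equals $G$.
\end{proof}

A connected group scheme generated by pseudoreflections may have no nonzero
fixed vector. The following lemma supplies a substitute.

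\begin{lemma}\label{L:translations}
If $G$ satisfies {\rm(U)}, then $L\neq0$.
\end{lemma}
\begin{proof}
Put $A=S^{G^0}$. Let $T\subset V$ be the subgroup scheme of translations that
fix every element of $A$. For a $k$-algebra $B$,
$$T(B)=\{u\in V\otimes B\mid f(x+u)=f(x)\text{ for all }f\in A\}.$$
It is infinitesimal, since $A$ contains the $p^e$-th powers of all linear forms
for some $e$, and its ideal is homogeneous. The ideal of a subgroup scheme of a
vector group is generated by additive polynomials \cite[IV, \S3]{DG}, and a
homogeneous additive polynomial is a $p^i$-th power of a linear form. So in a
suitable basis $e_1,\dots,e_n$ the scheme $T$ is given by equations
$x_i^{q_i}=0$, where the $q_i$ are powers of $p$. Then
$$A\subset k[y_1,\dots,y_n],\qquad y_i=x_i^{q_i}.$$
Let $q=\max q_i$ and $J=\{i\mid q_i=q\}$.

The group $G^0$ preserves $T$, because $f(x+gu)=f(g^{-1}x+u)$ for $f\in A$ and
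$g\in G^0(B)$. Apply this to $u=te_j$ over $B[t]/(t^{q_j})$. We find that the
matrix entries of $g$ satisfy
\begin{equation}\label{E:entries}
g_{ij}^{q_i}=0\qquad\text{for } i\notin J,\ j\in J.
\end{equation}
Consequently $\rho(g)=(g_{ij}^q)_{i,j\in J}$ is a representation of $G^0$.

We claim that $\rho$ is trivial on every pseudoreflection subgroup
$N\subset G^0$. Let $B=k[N]$, a local Artinian ring with maximal ideal
$\mathfrak n$. The universal element of $N$ has the form
$$gx=x+\ell(x)r,\qquad \ell\in V^*,\quad r\in V\otimes\mathfrak n.$$
If $\ell(e_j)=0$ for all $j\in J$, then $\rho(g)=1$. Otherwise
\eqref{E:entries} gives $r_i^{q_i}=0$ for $i\notin J$. Then $g$ fixes $y_i$ for
$i\notin J$ and sends $y_i$ to $y_i+\ell^qr_i^q$ for $i\in J$. Suppose that the
ideal $\mathfrak a=(r_i^q\mid i\in J)$ is nonzero. For $f\in A$, expand the
identity $f(gx)=f(x)$ modulo $\mathfrak{na}$, which contains $\mathfrak a^2$.
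We obtain
$$\ell^q\sum_{i\in J}\frac{\partial f}{\partial y_i}\otimes r_i^q=0
\quad\text{in } S\otimes\mathfrak a/\mathfrak{na}.$$
Applying a nonzero linear form on $\mathfrak a/\mathfrak{na}$ gives
$0\neq c\in k^J$ such that $\sum c_i\,\partial/\partial y_i$ kills $A$. By
Taylor's formula, $A$ is then fixed by the translation $y\mapsto y+t^qc$ when
$t^{pq}=0$. So $t\sum c_i^{1/q}e_i$ is a point of $T$ over $k[t]/(t^{pq})$,
contrary to the equations of $T$. Hence $\mathfrak a=0$, and the claim follows.

By (U), the representation $\rho$ factors through a unipotent group scheme, so
it fixes some $0\neq c\in k^J$. Put $u=\sum_{j\in J}c_j^{1/q}e_j$. Together with
\eqref{E:entries} this gives $g(tu)-tu\in T(B)$ for all $g\in G^0(B)$ and
$t\in k$. Therefore
$$f(gx+tu)=f(gx+g(tu))=f(x+tu)$$
for all $f\in A$. This means that $u\in L$.
\end{proof}

\section{Stabilizers in groups generated by pseudoreflections}\label{S:stab}

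In this section we prove Theorem~\ref{T:Steinberg}. Let $K$ be the fraction
field of $S$. The skew group algebra $K*\Gamma$ acts faithfully on $K$. Let
$\HH\subset K*\Gamma$ be the subring generated by $S$ and all the $\Delta_s$.
It contains $\Gamma$, because $s=1+\ell_s\Delta_s$ and $\Gamma$ is generated by
pseudoreflections. It embeds as a graded subring in $\End_{S^\Gamma}(S)$, so it
is a finitely generated graded left $S$-module. In $K*\Gamma$ we have
\begin{equation}\label{E:relations}
\Delta_sf=\Delta_s(f)+s(f)\Delta_s,\qquad
g\Delta_sg^{-1}\in k^*\Delta_{gsg^{-1}}
\end{equation}
for $f\in K$ and $g\in\Gamma$. The group $\Gamma_v$ acts by left multiplication
on the finite dimensional vector space $\HH/\m_v\HH$. We examine this
representation in two ways.

\begin{lemma}\label{L:unipotent}
Every element of $\Gamma_v$ acts unipotently on $\HH/\m_v\HH$.
\end{lemma}
\begin{proof}
Let $M\neq0$ be a graded left $\HH$-module that is finitely generated over $S$,
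and let $m\neq0$ be a homogeneous element of lowest degree. As in Chevalley's
classical argument, $\Delta_sm=0$ for all $s$. So $m$ is fixed by $\Gamma$, and
$Sm$ is an $\HH$-submodule by \eqref{E:relations}. Start with $M=\HH$ and pass
repeatedly to $M/Sm$. Since $S$ is Noetherian, we obtain a finite filtration of
$\HH$ by left ideals in which each successive quotient is generated over $S$ by
one $\Gamma$-invariant element. The group $\Gamma_v$ acts trivially on the
successive quotients of the induced filtration of $\HH/\m_v\HH$.
\end{proof}

Let $\OO$ be the localization of $S$ at $\m_v$. Let $\HH_v\subset K*N$ be the
subring generated by $\OO$ and the $\Delta_s$ with $s\in\Gamma_v$. It contains
$N$ and is normalized by $\Gamma_v$.

\begin{lemma}\label{L:decomposition}
We have $\OO\HH=\bigoplus_{Ng\in N\backslash\Gamma}\HH_vg$.
\end{lemma}
\begin{proof}
Put $\HH'=\sum_{g\in\Gamma}\HH_vg$. The term $\HH_vg$ depends only on the coset
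$Ng$ and lies in the $K$-span of this coset, so the sum over cosets is direct.

For $s\in\Gamma_v$ the operators $s$ and $\Delta_s$ preserve $\OO$. By
\eqref{E:relations}, $\OO\HH$ is then stable under left multiplication by
$\HH_v$. It contains $\Gamma$, so $\HH'\subset\OO\HH$.

For the opposite inclusion, note that $\HH'$ contains $\OO$ and is stable under
right multiplication by $S$. It remains to check that it is stable under right
multiplication by each $\Delta_s$. Up to a scalar, $g\Delta_s=\Delta_{s'}g$ with
$s'=gsg^{-1}$. If $s'\in\Gamma_v$, then $\Delta_{s'}\in\HH_v$. Otherwise
$\ell_{s'}$ is a unit of $\OO$, and
$\HH_v\Delta_{s'}g\subset\HH_vs'g+\HH_vg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Steinberg}]
The $S$-module $\HH$ is torsion free, so $\OO\HH=\OO\otimes_S\HH$.
Lemma~\ref{L:decomposition} gives
$$\HH/\m_v\HH=\bigoplus_{Ng\in N\backslash\Gamma}\HH_vg/\m_v\HH_vg,$$
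and each summand is nonzero by Nakayama's lemma. An element $\gamma\in\Gamma_v$
maps the summand indexed by $N$ onto the one indexed by $N\gamma$. If the order
of $\gamma$ is prime to $p$, then $\gamma$ acts trivially by
Lemma~\ref{L:unipotent}, and so $\gamma\in N$. Hence every element of
$\Gamma_v/N$ has $p$-power order.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

We first prove a statement that makes no assumption on $G^0$.

\begin{theorem}\label{T:main_gen}
Let $G\subset GL(V)$ be a finite subgroup scheme such that $\Gamma$ is generated
by pseudoreflections. If $v\in Z$ and $Q$ is a Sylow $p$-subgroup of $\Gamma_v$,
then $v+L^Q\subset Z$.
\end{theorem}
\begin{proof}
Suppose that $u\in L^Q$ and $v+u\notin Z$. Put
$\Gamma'=\Gamma_v\cap\Gamma_u$. For all but finitely many $t\in k$, the point
$v+tu$ lies outside $Z$ and has stabilizer $\Gamma'$. By (a), $V/G^0\Gamma'$ is
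smooth at such a point. By (c) it is smooth at $v$.

The group $\Gamma'$ contains $Q$, so its index in $\Gamma_v$ is prime to $p$. By
Theorem~\ref{T:Steinberg}, $\Gamma_v$ is generated by $Q$ together with
pseudoreflections. Lemma~\ref{L:relative} now shows that $V/G^0\Gamma_v$ is
smooth at $v$. By (a) the same holds for $V/G$, which contradicts $v\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:generation}, $G$ satisfies (U) and $\Gamma$ is generated by
pseudoreflections. So the first assertions follow from
Lemma~\ref{L:translations} and Theorem~\ref{T:main_gen}.

Let $C$ be an irreducible component of $Z$. A general point $v\in C$ lies on no
other component, and $\Gamma_v$ fixes $C$ pointwise. Let $Q$ be a Sylow
$p$-subgroup of $\Gamma_v$. The set $v+L^Q$ is irreducible, contains $v$ and lies
in $Z$, so it lies in $C$. A conjugate of $Q$ is contained in $P$, and a
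$p$-group has a nonzero fixed vector in $L$. Hence
$$\dim C\geq\dim L^Q\geq\dim L^P\geq1.$$
If $G$ is a finite group, then $L=V$ and $V^Q=v+V^Q\subset C\subset V^Q$.
Finally $Q\neq1$, because $C\neq V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:isolated}]
By Lemma~\ref{L:translations} we may assume $L\neq0$. We follow the reduction in
\cite{St}. Let $W\subset\Gamma$ be generated by the pseudoreflections, and put
$X'=V/G^0W$ and $F=\Gamma/W$. The elements of $\Gamma\setminus W$ have fixed
spaces of codimension at least $2$, so $F$ acts freely on the normal variety $X'$
in codimension one. By purity of the branch locus \cite[Expos\'e~X, 3.1]{SGA1},
the map $X'\to X'/F=V/G$ is \'etale outside the origin. Thus $X'$ is smooth
there, and $F$ acts freely there. Since $P$ fixes a nonzero vector, its image in
$F$ is trivial, and $p\nmid|F|$.

Apply Theorem~\ref{T:main_gen} to $G^0W$ and $v=0$. As $L^Q\neq0$, it shows that
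$X'$ is smooth at the origin too. By (b), $k[X']$ is a graded polynomial ring.
Since $p\nmid|F|$, its generators can be chosen to span an $F$-invariant
subspace. In these coordinates $F$ acts linearly.
\end{proof}

\begin{example}
Let $p\geq5$, and let the symmetric group $G$ of degree $p$ act on
$V=k^p/k(1,\dots,1)$. The stabilizer of $v=(0,1,\dots,p-1)$ is a Sylow subgroup
$P$, of order $p$. It contains no pseudoreflection, so $v\in Z$. Here $V^P=kv$,
and Theorem~\ref{T:main} shows that $Z$ is the union of the lines conjugate to
$kv$. Thus the bound in Theorem~\ref{T:main}(1) is attained, and
Theorem~\ref{T:pgroups} does not hold for all groups generated by
pseudoreflections.
\end{example}

\begin{example}
Connected group schemes generated by pseudoreflections can have singular
quotients. Let $V$ have coordinates $a_1,a_2,x_1,x_2,y$, and let
$G=\alpha_{p^2}\times\alpha_{p^2}$, where the $i$-th factor acts by
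$$x_i\mapsto x_i+ta_i,\qquad y\mapsto y+t^pa_i.$$
The invariants of $\alpha_p\times\alpha_p$ form the ring $k[a_1,a_2,X_1,X_2,y]$
with $X_i=x_i^p$. In this ring $S^G$ is the common kernel of the two derivations
$\partial_y+a_i^{p-1}\partial_{X_i}$. It contains $a_1$, $a_2$, $X_1^p$, $X_2^p$,
$y^p$ and
$$w=a_2^{p-1}X_1+a_1^{p-1}X_2-(a_1a_2)^{p-1}y.$$
These six elements generate the coordinate ring of a hypersurface that is
singular exactly where $a_1=a_2=0$. It is therefore normal, and comparing degrees
of field extensions shows that it equals $V/G$.
\end{example}

\section{Proof of Theorem~\ref{T:pgroups}}\label{S:pgroups}

Let $G$ be a $p$-group generated by transvections, and put $R=S^G$. By
Theorem~\ref{T:main}, each component of $Z$ is a subspace containing $V^G\neq0$.
If some component has dimension $1$, then $Z=V^G=ke$ for a vector $e$. We assume
this and derive a contradiction.

Choose $u\notin ke$ whose class in $V/ke$ is fixed by $G$. The group $H=G_u$ is
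the pointwise stabilizer of the invariant plane $ke+ku$, so it is normal. By (a),
$Y=V/H$ is smooth at $u$. By (c) and (b),
$$B=S^H=k[y_1,\dots,y_n]$$
with homogeneous $y_i$.

For a linear form $\ell$ with $\ell(e)=0$, put $s_\ell(x)=x+\ell(x)e$. Let
$$\Lambda=\{\ell\mid s_\ell\in G\},\qquad
\Lambda_0=\{\ell\in\Lambda\mid\ell(u)=0\},\qquad m=|\Lambda_0|.$$
These are finite additive groups of linear forms. If $s\in G\setminus H$ is a
transvection, then $0\neq su-u\in ke$, so $s=s_\ell$ with
$\ell\in\Lambda\setminus\Lambda_0$. Hence $E=G/H$ is identified with
$\Lambda/\Lambda_0$, and it is nontrivial because $u\notin V^G$. The group $G$
preserves $\Lambda$ and $\Lambda_0$ and acts trivially on $\Lambda/\Lambda_0$.
Therefore the additive polynomial
$$\phi(t)=\prod_{\ell\in\Lambda_0}(t+\ell)$$
has coefficients in $R$, and $\phi(\ell)\in R$ for all $\ell\in\Lambda$. These
functions are all invariant under translations along $e$.

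The polynomial $y_i(x+te)\in B[t]$ is unchanged by $t\mapsto t+\ell(x)$ for
$\ell\in\Lambda_0$. Repeated division by $\phi(t)$ gives
\begin{equation}\label{E:action}
y_i(x+te)=y_i+\phi(t)\,g_i(\phi(t)),\qquad g_i\in B[\tau].
\end{equation}
If $\tau$ is given degree $m$, then $g_i$ is homogeneous of degree $\deg y_i-m$.
The formulas $y_i\mapsto y_i+\tau g_i(\tau)$ define an action of $\Ga$ on $Y$.
Indeed, $\tau$ sends the image of $x$ to the image of $x+te$, where $t$ is any
solution of $\phi(t)(x)=\tau$. The functions $\phi(\ell)$ are invariant under
this action, and $s_\ell$ moves a point $y\in Y$ by the element
$\phi(\ell)(y)\in\Ga$. Put
$$\psi(\tau)=\prod_{\ell\in\Lambda/\Lambda_0}(\tau-\phi(\ell)),$$
which is again an additive polynomial. Let
$$D_\ell=\{y\in Y\mid g_i(\phi(\ell))(y)=0\text{ for all }i\},\qquad
D=\bigcup_{\ell\in\Lambda\setminus\Lambda_0}D_\ell.$$

\begin{lemma}\label{L:D}
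The set $D$ has codimension at least $2$ in $Y$, and $V/G$ is singular at the
image of every point of $D$.
\end{lemma}
\begin{proof}
Suppose that an irreducible hypersurface $\Pi\subset V$ maps into $D_\ell$. By
\eqref{E:action}, $s_\ell x\in Hx$ for all $x\in\Pi$. So some element of
$Hs_\ell$ fixes $\Pi$ pointwise. This element is a transvection outside $H$,
hence equals $s_{\ell'}$ with $\ell'\in\ell+\Lambda_0$, and $\Pi=\ker\ell'$. Then
$\phi(\ell)$ vanishes on $\Pi$, and therefore so does each $g_i(0)$. By
\eqref{E:action}, the derivatives $\partial_ey_i=\phi'(0)g_i(0)$ all vanish on
$\Pi$. On the other hand $u\notin\Pi$, so no element of $H\setminus\{1\}$ fixes
$\Pi$ pointwise, and $V\to Y$ is \'etale at a general point of $\Pi$. This
contradiction proves the first assertion.

Consider the homomorphism of $B$-algebras
$$\mu\colon B\otimes_RB\to B[\tau]/(\psi),\qquad
1\otimes y_i\mapsto y_i+\tau g_i(\tau).$$
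It is well defined: the target embeds in $\prod_EB$ by
$\tau\mapsto(\phi(\ell))_\ell$, and the composite is
$b\otimes b'\mapsto(b\cdot(b'\circ s_\ell))_\ell$. The fibre of $\mu$ at
$y\in Y$ corresponds to the orbit map of $y$ under the finite subgroup scheme
$\{\psi(\tau)(y)=0\}$ of $\Ga$. This orbit map is a closed immersion if and only
if the stabilizer scheme of $y$ is trivial. The stabilizer is defined by
$\psi(\tau)$ and the $\tau g_i(\tau)$, evaluated at $y$. So it is trivial if and
only if $\psi(\tau)/\tau$ and the $g_i(\tau)$ have no common root at $y$, that
is, if and only if $y\notin D$. Hence the cokernel of $\mu$ has support $D$.

Suppose that $V/G$ is smooth at the image of $y\in D$. Then $B$ is flat over $R$
there, and near $y$ the map $\mu$ is a map between free $B$-modules of the same
rank $|E|$. So near $y$ the set $D$ is defined by the single equation
$\det\mu=0$. This contradicts the first assertion.
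\end{proof}

There are now two cases.

\emph{Case 1}: some $g_i$ is a nonzero constant. Then $Y\simeq Y_0\times\Ga$
equivariantly, where $Y_0=\{y_i=0\}\simeq k^{n-1}$. The group $E$ acts by
translations in the second factor, by the functions $\phi(\ell)\in k[Y_0]$.
Thus $R=k[Y_0][\psi(\tau)]$ is a polynomial ring, contrary to $Z\neq\emptyset$.

\emph{Case 2}: no $g_i$ is a nonzero constant. Then $g_i=0$ whenever
$\deg y_i\leq m$, and the other $g_i$ have positive degree. Fix
$\ell\in\Lambda\setminus\Lambda_0$. The invariant $\phi(\ell)\in B$ has degree
$m$ and does not vanish at $u$. The $p$-group $H$ also has a nonzero invariant
linear form that vanishes at $u$. These two homogeneous elements of $B$ have no
proportional powers, so they are algebraically independent. Hence at least two
of the $y_i$ have degree at most $m$. So $D_\ell$ is defined by at most $n-2$
homogeneous equations of positive degree, and $\dim D_\ell\geq2$. By
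Lemma~\ref{L:D} we get $\dim Z\geq2$, contrary to $Z=ke$.

This proves the lower bound. The following example shows that it is attained.

\begin{example}
Let $d=n-1\geq3$, and let $U$ be the group of upper unitriangular $d\times d$
matrices over $\Fp$. Let $\mathfrak h$ be the space of strictly upper triangular
matrices $a$ over $\Fp$ with $a_{12}=a_{23}=\dots=a_{d-1,d}$. Then
$U\mathfrak h\subset\mathfrak h$. Choose $w\in k^d$ with coordinates linearly
independent over $\Fp$. The maps
$$(x,t)\mapsto(gx+t\,aw,\ t),\qquad g\in U,\quad a\in\mathfrak h,$$
form a $p$-group $G$ acting on $V=k^d\oplus k$. It is generated by the elementary
matrices in $U$ and the maps with $g=1$, hence by transvections.

Such a map fixes $v=(w,1)$ if and only if $g-1+a=0$. So $G_v$ is the group
$H=1+\mathfrak h$, acting on $V=k^d\oplus kv$ through the first summand. Let
$H_0\subset H$ be the subgroup of matrices with zero superdiagonal. The
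$H_0$-orbit products of the coordinates form a homogeneous system of parameters,
and the product of their degrees is $|H_0|$. So they generate the invariants of
$H_0$, and $k^d/H_0$ is smooth. Every element of $H\setminus H_0$ has a single
Jordan block, with fixed line $ke_1$. By (a), $k^d/H$ is therefore smooth outside
$ke_1$. Since $d\geq3$, all pseudoreflections of $H$ lie in $H_0$. By Serre's
theorem and (c), $k^d/H$ is singular along $ke_1$. Applying (a) at $v$, we see
that the plane $ke_1+kv$ is an irreducible component of $Z$.
\end{example}

\section{Group schemes of height one and isolated quotient singularities}
\label{S:height}

We now prove Theorem~\ref{T:height}. A subgroup scheme $G$ of height one
corresponds to a restricted Lie subalgebra $\g\subset\mathfrak{gl}(V)$
\cite[II, \S7]{DG}. The ring $R=S^G$ consists of the polynomials killed by the
linear vector fields in $\g$, and $S^p\subset R$. Let $K$ be the fraction field
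of $S$, and let $r=\dim_KK\g$, where $K\g\subset\Der(K)$. By Jacobson's Galois
correspondence, $K$ has degree $p^r$ over the fraction field of $R$, and
$\Der_R(S)=K\g\cap\Der(S)$.

At a point where $V/G$ is smooth, $S$ locally has a $p$-basis over $R$, by the
theorem of Kimura and Niitsuma \cite{KN}. So $\Omega_{S/R}$ is locally free
there, and $\Der_R(S)$ is a subbundle of the tangent bundle. As the singularity
is isolated, $\Der_R(S)$ defines a subbundle
$$\mathcal F\subset V\otimes\OO$$
of rank $r$ on the projective space $\PP=\PP^{n-1}$ of lines in $V$. There is a
natural map $\g\otimes\OO(-1)\to\mathcal F$, which is surjective over a dense
open set $\PP^\circ$. If $\mathcal F$ were a constant subbundle, then in suitable
coordinates $R$ would be $k[x_1^p,\dots,x_r^p,x_{r+1},\dots,x_n]$. So
$\mathcal F$ is not constant. In particular $0<r<n$ and
$c_1(\mathcal F^\vee)>0$.

\begin{lemma}\label{L:rank}
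Either $r=1$ or $r=n-1$.
\end{lemma}
\begin{proof}
Let $\mathcal Q=(V\otimes\OO)/\mathcal F$. We begin with a Chern class argument
of H.~Tango \cite{Tango}. Regard $c(\mathcal F)$ and $c(\mathcal Q)$ as integer
polynomials in the hyperplane class $h$, of degrees at most $r$ and $n-r$. Their
product is $1$ modulo $h^n$. If $c_r(\mathcal F)=0$, the product is exactly $1$,
which contradicts $c_1(\mathcal F)\neq0$. So $c_r(\mathcal F)\neq0$, and for
every $\lambda\in V^*$ the corresponding section of $\mathcal F^\vee$ has a
nonempty zero scheme $I_\lambda$.

The $I_\lambda$ are the fibres of the projection to $V^*$ from the total space
of $\mathcal Q^\vee\subset V^*\otimes\OO$, which is irreducible of dimension
$2n-1-r$. So for general $\lambda$ the scheme $I_\lambda$ has dimension $n-1-r$
and meets $\PP^\circ$ in a set of that dimension. It is a closed subscheme of the
linear subspace
$$\Pi=\{[x]\in\PP\mid\lambda(\xi x)=0\text{ for all }\xi\in\g\},$$
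and the two schemes agree over $\PP^\circ$. Hence $I_\lambda=\Pi$. It follows
that $\mathcal F^\vee|_\Pi$ is the normal bundle $\OO(1)^r$ of $\Pi$.

Assume $r\leq n-2$. Then $\dim\Pi\geq1$, so $c_1(\mathcal F^\vee)=rh$. Choose
$\xi_1,\dots,\xi_r\in\g$ linearly independent over $K$. The induced map
$\OO(-1)^r\to\mathcal F$ has a nonzero determinant of degree $0$, so it is an
isomorphism. Thus every nonzero linear combination of the $\xi_i$ is an
invertible matrix. Since $k$ is algebraically closed, this forces $r=1$.
\end{proof}

\emph{Case 1}: $r=1$. Then $\mathcal F=\OO(-d)$ with $d\geq1$, and
$0\neq\g\subset H^0(\mathcal F(1))$. So $d=1$ and $\g=k\xi$ with $\xi$
invertible. Therefore $\xi^p$ is a nonzero multiple of $\xi$, which means that
$G\simeq\mu_p$. Also $V^G=\ker\xi=0$.

\emph{Case 2}: $r=n-1\geq2$. Then $\mathcal Q=\OO(d)$ with $d\geq1$, and
$\Der_R(S)$ is the kernel of a form $\omega=\sum\omega_i\,dx_i$. The coefficients
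$\omega_i$ have degree $d$ and no common zero in $\PP$, so they form a regular
sequence. A nonzero element of $\g$ is a syzygy among them with linear
coefficients. All syzygies are generated by the Koszul ones, so $d=1$. Thus the
$\omega_i$ form a basis of $V^*$.

Let $f\in R\setminus S^p$ be homogeneous of least degree. It exists because
$r<n$. Then $df=g\omega$ with $0\neq g\in S$. Differentiating gives
$$dg\wedge\omega+g\,d\omega=0,$$
and so $\omega\wedge d\omega=0$. The form $d\omega$ is constant, the values of
$\omega$ fill $V^*$, and $n\geq3$. Hence $d\omega=0$. Then $dg\wedge\omega=0$,
so $g\in R$, and $g\in S^p$ by the choice of $f$. The first de~Rham cohomology of
$S$ is a free $S^p$-module, with basis $x_i^{p-1}dx_i$, and $g$ kills the class
of $\omega$. So $\omega=dq$ for a quadratic form $q\in R$, and its polar form is
nondegenerate.

The ring $S^p[q]$ is the coordinate ring of the hypersurface $w^p=q^{(p)}(X)$,
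where $X_i=x_i^p$ and $q^{(p)}$ is obtained by raising the coefficients of $q$ to
the power $p$. The forms $q^{(p)}$ and $q$ are equivalent over $k$. By the
Jacobian criterion this hypersurface is singular exactly at the origin, so it is
normal. The fraction fields of $S^p[q]$ and $R$ both have degree $p$ over $K^p$.
Hence $R=S^p[q]$.

Conversely, let $q$ be given, and let $\g$ consist of all linear vector fields
that kill $q$. It contains the fields
$(\partial_jq)\partial_i-(\partial_iq)\partial_j$, so $r=n-1$. The preceding
paragraph shows that the ring of invariants is $S^p[q]$.

It remains to prove the last assertion of the theorem. Let $X^\circ$ be the
punctured spectrum of the complete local ring of the hypersurface at the origin.
It has a finite purely inseparable cover by the punctured spectrum of a regular
complete local ring, so it is simply connected. The Picard group of the punctured
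spectrum of a local complete intersection of dimension at least $3$ is torsion
free \cite[Theorem~1.1.3]{CS}, and this applies to $X^\circ$. Suppose that the
singularity is formally the quotient of $k^n$ by a nontrivial finite linearly
reductive group scheme $F$ acting freely outside the origin. Since $X^\circ$ is
simply connected, $F$ is connected, and so it is diagonalizable by Nagata's
theorem (see \cite{LMM}). A nontrivial character of $F$ defines a torsion line
bundle on $X^\circ$. This bundle is nontrivial, because a semiinvariant of
nontrivial weight vanishes at the origin and so is not a unit. This contradiction
proves Theorem~\ref{T:height}.

\begin{remark}
For $n=3$ and $p>2$, the ring in Theorem~\ref{T:height}(2) is the familiar ring
of invariants of the adjoint action of $\mathfrak{sl}_2$. It already arises from
a solvable group scheme. Take $q=x_1x_3-x_2^2$, and let $\g$ be spanned by
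$x_1\partial_1-x_3\partial_3$ and $x_1\partial_2+2x_2\partial_3$. Then
$G=\alpha_p\rtimes\mu_p$, $r=2$, and $S^G=S^p[q]$. So in
Corollary~\ref{C:isolated} the word ``unipotent'' in (U) cannot be replaced by
``solvable'', even if $F$ is allowed to be a linearly reductive group scheme.
\end{remark}

\end{document}
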